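\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rnk}{rnk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}
\let\al=\alpha
\let\vhi=\varphi
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
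\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Components of overgroups]{Components of overgroups of\\
 regular unipotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed subgroups of a simple algebraic group, finite or infinite,
that contain a regular unipotent element and have no non-trivial normal
unipotent subgroup. Such a subgroup lies in no proper parabolic subgroup unless
it has a component from an explicit list of finite groups, and every member of
the list occurs. In exceptional types, only $E_6$ in characteristic~13 and
$E_7$ in characteristic~19 admit exceptions. This removes the assumption of
positive dimension from theorems of Malle--Testerman and
Bate--Martin--R\"ohrle.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group over an algebraically closed field $k$ of
characteristic $p>0$. Malle and Testerman \cite[Thm.~1]{MT} proved that a
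closed reductive subgroup $X$ containing a regular unipotent element of $G$ is
\emph{$G$-irreducible}, that is, lies in no proper parabolic subgroup, provided
that $[X^\circ,X^\circ]\ne1$. They observed that this can fail when $X^\circ$
is a torus, and also when $X$ is a finite simple group. We determine the
obstruction for arbitrary closed subgroups.

Write $O_p(X)$ for the largest normal unipotent subgroup of $X$. A
\emph{component} of $X$ is a closed subnormal subgroup which is a simple
algebraic group or a finite quasi-simple group. Let $\cL_p$ consist of the
non-abelian simple groups isomorphic to one of
\begin{enumerate}[\rm(1)]
 \item $\Alt_n$, where $n$ is a power of $p$;
 \item $\PSL_n(q)$, where $(q^n-1)/(q-1)$ is a power of $p$;
 \item $\PSL_2(p)$;
 \item $\PSp_4(3)$ if $p=3$, $M_{11}$ if $p=11$, and $M_{23}$ if $p=23$.
\end{enumerate}

\begin{thmA}   \label{thm:main}
 Let $X\le G$ be a closed subgroup containing a regular unipotent element of
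 $G$. If $X$ has a component $K$ with $O_p(K)=1$ and $K/Z(K)\notin\cL_p$, then
 $X$ is $G$-irreducible.
\end{thmA}

\noindent
The case $\dim K>0$ amounts to the theorem of Malle and Testerman. No group can
be removed from $\cL_p$, and the condition $O_p(K)=1$ cannot be dropped (see
Examples~\ref{exmp:list} and~\ref{exmp:centre}). We also cover subgroups
without components, and obtain a much stronger conclusion in exceptional types:

\begin{thmA}   \label{thm:Op}
 Let $X\le G$ be a closed subgroup with $O_p(X)=1$ containing a regular
 unipotent element of $G$. Suppose that $X$ lies in a proper parabolic
 subgroup.
 \begin{enumerate}[\rm(a)]
  \item $X^\circ$ is a torus, $X$ has at least one component, and
   $K/Z(K)\in\cL_p$ for every component $K$ of $X$.
  \item If $G$ is of exceptional type, then $(G,p)$ is $(E_6,13)$ or
   $(E_7,19)$, and $K/Z(K)\cong\PSL_2(p)$ for some component $K$ of $X$.
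 \end{enumerate}
\end{thmA}

\noindent
By Borel--Tits, any subgroup with $O_p(X)\ne1$ lies in a proper parabolic
subgroup. So outside these exceptions, an overgroup $X$ of a regular unipotent
element is $G$-irreducible if and only if $O_p(X)=1$.
\medskip

Saxl and Seitz \cite{SS97} classified the maximal positive-dimensional
overgroups of regular unipotent elements, and Testerman and Zalesski
\cite{TZ13} proved irreducibility of the connected reductive ones. Bate, Martin
and R\"ohrle \cite{BMR22} gave a uniform proof of the theorem of \cite{MT} and
extended it to reductive $G$. They also treated the finite groups $H^\sigma$,
where $\sigma$ is a Steinberg endomorphism of $G$ and $H$ is a $\sigma$-stable
connected reductive overgroup of a regular unipotent element. Our results
require no algebraic overgroup.

Burness and Testerman \cite{BT} proved Theorem~\ref{thm:Op}(b) for
$X=\PSL_2(p)$, and we use their result. The two exceptions do occur; they were
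found by Craven. Guralnick and Malle \cite{GM} studied Lie primitive overgroups
in exceptional groups. In $\GL(V)$, Craven \cite{Cr18} classified the
irreducible groups containing a unipotent element with just one non-trivial
Jordan block, while indecomposable modules of this kind for groups with Sylow
$p$-subgroups of order $p$ appear in \cite{COS}.
\medskip

Our proofs use \cite[Thm.~1]{MT} and the classification of finite simple
groups, together with published data on small modules and their first
cohomology. We reduce to a maximal parabolic subgroup and show that regular
unipotent elements then have the same order in $G$ as in every simple factor of
the Levi subgroup. This forces $K$ to have a very small module. In defining
characteristic we then use the Serre relations in the graded Lie ring of a
Sylow $p$-subgroup. We do not classify the embeddings of the groups in $\cL_p$
into classical groups.
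\medskip

Section~\ref{sec:pre} contains the reductions, and Section~\ref{sec:def} the
argument in defining characteristic. The groups $\SL(V)$, $\SO(V)$ and those of
exceptional type are treated in Sections~\ref{sec:SL}, \ref{sec:SO}
and~\ref{sec:exc}. In Section~\ref{sec:Op} we deduce Theorem~\ref{thm:Op} and
give the examples.

\section{Preliminary results}   \label{sec:pre}

\subsection{On subgroups normalised by regular unipotent elements}
A regular unipotent element $u$ lies in a unique Borel subgroup $B=UT$ and in
no proper Levi subgroup. Its image in a Levi quotient of a parabolic overgroup
is again regular. Its order is the least power of $p$ not smaller than the
Coxeter number $h(G)$; see \cite{Te95} and \cite[Lemma~2.12, Tab.~2]{MT}. Let
$\Delta$ be the set of simple roots, and $\vhi_\gamma:U\to k$ the coordinate
belonging to $\gamma\in\Delta$. An element $x\in U$ is regular exactly when all
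$\vhi_\gamma(x)$ are non-zero. By the commutator formula,
\begin{equation}   \label{eq:comm}
 \vhi_\gamma(x)\vhi_\delta(y)=\vhi_\gamma(y)\vhi_\delta(x)\quad
 \text{if $x,y\in U$ commute and $\gamma,\delta$ are adjacent.}
\end{equation}

\begin{prop}   \label{prop:cr}
 Let $F$ be a closed $G$-completely reducible subgroup normalised by a regular
 unipotent element $u$. If $F\gen u$ lies in a proper parabolic subgroup, then
 $u^m$ centralises $F$ for some power $m$ of $p$ with $m\le\rnk(G)<|u|$.
\end{prop}

\begin{proof}
Write the parabolic subgroup as $QL$ with $F$ in the Levi subgroup $L$, and
$u=xl$ with $1\ne x\in Q$, $l\in L$. Then $u$ and $l$ act in the same way on
$F$, so $x\in C_Q(F)$. A cocharacter of $Z(L)$ contracts $x$ to $1$, whence
$x\in C_G(F)^\circ$. This group is reductive \cite[Prop.~3.12]{BMR05}, so its
derived subgroup $H$ is non-trivial. By \cite[Thm.~1]{MT}, $H\gen u$ is
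$G$-irreducible.

Let $m$ be the length of a longest $u$-orbit on the Dynkin diagram of $H$. Then
$u^m$ acts on $H$ like a unique unipotent element $y\in H$, which commutes with
$u$ by uniqueness. So $y^{-1}u^m$ is unipotent and centralises $H\gen u$. By
Borel--Tits, $u^m=y\in C_G(F)$.
\end{proof}

\subsection{Small modules for quasi-simple groups}
Here $K$ is a finite quasi-simple group with $O_p(K)=1$, $S=K/Z(K)$, and $W$ is
a non-trivial irreducible $kK$-module of dimension $d$. We write $\Lie(p)$ for
the simple groups of Lie type in characteristic $p$, not counting $\Sp_4(2)'$,
$G_2(2)'$, ${}^2F_4(2)'$ for $p=2$, nor ${}^2G_2(3)'$ for $p=3$. We use the
following known results.
\begin{enumerate}[\rm(H1)]
 \item If $H^1(K,W)\ne0$ then $d\ge p-2$ \cite[Thm.~A]{Gu99}.
 \item Let $S\in\Lie(p)$. Up to twists and duals, let $W$ be the natural module
  of a classical group, a spin module of dimension~8 or~16, the exterior square
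  of the natural module of $\SL_n(q)$ or $\SU_n(q)$ with $n\ge9$, the
  27-dimensional module of $\Sp_8(q)$, or a smallest module of an exceptional
  group other than ${}^2B_2(q)$, ${}^2F_4(q)$. Then $H^1(K,W)=0$, except for
  the natural or smallest modules of
  \begin{gather*}
   \Sp_{2l}(2^f),\ G_2(2^f),\ \SL_3(2),\ \SU_4(2),\ \Omega_6^+(2),\\
   \Omega_3(5),\ \Omega_4^-(3),\ \Omega_5(3),\ F_4(3^f).
  \end{gather*}
  In the first two cases, and for $G_2(2)'$, the dimension of $H^1$ is~1. See
  \cite{JP}, and \cite{Sin} for ${}^2G_2(q)$.
 \item For $K=\SL_2(q)$ with $p\ge5$, non-vanishing of $H^1(K,W)$ forces
  $d=p-2$ if $q=p$, and $d=2(p-1)$ if $q>p$ \cite{AJL}.
\end{enumerate}
By the \emph{degree bounds} we mean the lower bounds for cross-characteristic
representations in \cite{SZ93,GT99}.

\begin{lem}   \label{lem:out}
 Suppose that $W$ is stable under an element of $\Out(K)$ of $p$-power
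 order~$e$. Then $d\ge2e$, and $d\ge2^e-1$ if $p$ is odd.
\end{lem}

\begin{proof}
Let $S\in\Lie(p)$. The automorphism permutes the factors in Steinberg's tensor
product decomposition of $W$ (in its refined form, if there is a special
isogeny) in cycles of some length $s$. Thus $d=d_0^s$ with $d_0\ge2$. Either
$e=s$, or $e=ps$ and the factors are stable under a graph automorphism of order
$p$. In the latter case $d_0\ge6$ for $p=2$ and $d_0\ge28$ for $p=3$, and the
claim follows.

For alternating and sporadic groups we have $e\le2$. For these and the groups
of Lie type in other characteristics, the minimal degrees give the claim unless
$(S,p)$ is $(\Alt_6,2)$, $(\PSL_3(4),3)$ or $(\PSU_4(3),2)$. There the modules
of too small a dimension are not stable, by \cite{JLPW}.
\end{proof}

The following argument is taken from \cite[Lemma~2.7]{MT}.

\begin{lem}   \label{lem:tens}
 If a unipotent element of $\GL_d(k)$ of order $N\ge d$ cyclically permutes
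 $s>1$ tensor factors of dimension $d_0\ge2$, with $d=d_0^s$, then $(d,N)$ is
 $(4,4)$ or $(8,9)$.
\end{lem}

\begin{proof}
Here $s$ is a power of $p$ and $d_0^s\le N\le sN_0$, where $N_0$ is the least
power of $p$ with $N_0\ge d_0$. This forces $d_0=2$ and $s=p\le3$.
\end{proof}

The next result is close to \cite{Cr18}, but its main hypothesis concerns the
order of $g$ rather than its Jordan form.

\begin{prop}   \label{prop:small}
 Let $K\le\GL(W)$ with $S\notin\cL_p$ be normalised by a unipotent element
 $g\in\GL(W)$ of order $N\ge d$.
 \begin{enumerate}[\rm(a)]
  \item If $p>2$ and $d\le N-2$, then $g\in K$, and either $S\in\Lie(p)$ or
   $(S,d,N)$ is one of $(\Sp_6(2),7,9)$, $(\Alt_6,3,5)$, $(\Alt_7,3,5)$,
   $(J_1,7,11)$.
  \item If $p>2$ and $H^1(K,W)\ne0$, then $g\in K$ and $S\in\Lie(p)$. If
   moreover $p=3$, then $S=F_4(q)$ and $d=25$.
  \item Let $p=2$ and $Z(K)=1$, and if $d=N$ assume that $g$ has more than one
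   Jordan block. If $d$ is odd, then $K$ is $\SL_d(q)$ or $\SU_d(q)$ with $q$
   even, and $g\in K$. If $H^1(K,W)\ne0$, then either $K=\SU_4(2)$ with
   $d=N=4$, or $K\le\Sp(W)$, $\dim H^1(K,W)=1$ and $K$ preserves no non-zero
   quadratic form on $W$.
 \end{enumerate}
\end{prop}

\begin{proof}
Note that $d>N/p$, and that $H^1(K,W)=0$ when $Z(K)\ne1$.
\par\smallskip\noindent
{\bf Case 1:} $S\in\Lie(p)$. If $g$ moves the Steinberg factors of $W$, apply
Lemma~\ref{lem:tens}. For $d=4$ the element $g$ has a single Jordan block, and
for $d=8$ we have $-1\in K$, so there is nothing to prove. Otherwise $g$ lies
in the ambient algebraic group or its extension by a graph automorphism.
Triality would give $N\le27<d$. So $g\in K$ for odd $p$.

For $p\le3$ compare $d\le N$ with \cite{Lue}. For $p=3$, $W$ is a natural
module, an 8-dimensional spin module, or a smallest module in type $G_2$, $F_4$
or $E_6$, twisted groups included. Under the assumptions of~(c), $W$ is a
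natural module, an 8-dimensional spin module, or the 6-dimensional module for
$G_2(q)$. (On the 8-dimensional module of $A_2.2$, elements of order~8 have a
single block.) Now use (H2), noting that $\SL_3(2)\cong\PSL_2(7)$ and
$\Omega_6^+(2)\cong\Alt_8$ lie in $\cL_2$, and $\Omega_5(3)$ in $\cL_3$.
\par\smallskip\noindent
{\bf Case 2:} $S\notin\Lie(p)$. We claim that one of the following holds:
\begin{enumerate}[(i)]
 \item $Z(K)\ne1$, and $p=2$ or $d\ge N-1$;
 \item $p>2$, $d\ge N-1$, and $K$ has cyclic Sylow $p$-subgroups of order $N$;
 \item $d=N$ and $W$ is the heart of the permutation module of $\Alt_{N+1}$,
  or of $\Alt_{N+2}$ with $p=2$;
 \item $p=2$, $d=N$, and $K$ is $\Alt_7$, or $\PSL_2(q)$ with $q-1$ a power
  of~2;
 \item $p=2$, $d=6$, and $K$ is $G_2(2)'$ or $J_2$;
 \item $(S,d,N)$ is one of the four triples in~(a).
\end{enumerate}
For $d\le250$ this is read off by comparing the tables in \cite{HM} with the
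orders of automorphisms \cite{Atl,JLPW}. Let $d>250$. Then $S$ is not sporadic,
and alternating groups lead to~(iii) by \cite[\S5.3]{KL90}.

So let $S$ be of Lie type over $\FF_q$, of untwisted rank $l$, and let $c\le3$
be the largest order of a symmetry of its diagram. If $g$ involved a field
automorphism of order $s>1$, Shintani descent would give
$N\le cs(q^{1/s}+1)^l$, which is at most $250$ or below the degree bound. Thus
$N$ is at most $c$ times the order of a $p$-element in a maximal torus. The
degree bounds now leave only $\PSL_n(q)$, $\PSU_n(q)$, and $\PSp_{2n}(q)$ with
$q$ odd.

If $S=\PSL_2(q)$, then $N$ divides $q\pm1$ and $d\ge(q-1)/\gcd(2,q-1)$. As
$q+1$ is not a power of $p$, we get (ii) or (iv). Let $l\ge2$. If $p=2$, or if
$p$ divides $q-1$ in the linear or $q+1$ in the unitary case, then
$N\le2(l+1)(q+1)$, which is too small. Otherwise $N$ divides, for some $j\le n$
and in the three respective cases,
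$$\frac{q^j-1}{q-1},\qquad\frac{q^j-(-1)^j}{q+1},\qquad\frac{q^j\pm1}{2},$$
while $d$ is at least
$$\frac{q^n-1}{q-1}-2,\qquad\frac{q^n-q}{q+1},\qquad\frac{q^n-1}{2}.$$
So $j=n$ and $N$ equals the number it divides. In the linear case this means
$S\in\cL_p$. In the others $p$ is a primitive prime divisor and (ii) holds.
This proves the claim, and hence~(a).

For~(b) we show that $H^1(K,W)=0$, where we may take $K$ simple. In~(ii) the
Sylow $p$-subgroups intersect trivially \cite{Bl85}. By Green correspondence
the non-projective Jordan blocks of a generator on an indecomposable module
then have equal sizes. So a faithful indecomposable module of dimension $N$ is
projective. This settles $d=N$. It also settles $d=N-1$, since a non-split
extension of $k$ and $W$ has non-isomorphic head and socle. In~(iii), $W$ is a
summand of the permutation module and Shapiro's lemma applies. In~(vi) the
alternating cases have $Z(K)\ne1$, and (H1) deals with $J_1$. For $\Sp_6(2)$ we
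use a fixed point argument of Alperin and Gorenstein. The radicals of the
standard parabolic subgroups of index $135$ and $315$ fix no non-zero vector of
$W$. In any affine action with linear part $W$ each of them has a unique fixed
point. These points are fixed by the Borel subgroup, so they coincide and are
fixed by $K$.

For~(c), in (iii) and (iv) the involution in $\gen g$ acts freely on $W$, so
$g$ has a single block. In~(v) we have $K\le G_2(k)\le\Sp(W)$, and $K$ does not
embed in $\SO_6(k)$. The bound $\dim H^1\le1$ is (H2) for $G_2(2)'$. For $J_2$
it follows from Scott's inequality \cite{Sc77}, applied to a generating triple
in the classes $2B,3B,7A$: it gives $\dim H^1\le3+4+6-12$.
\end{proof}

\subsection{A reduction result}
Let $S$ be a finite non-abelian simple group. A \emph{configuration for $S$ in
$G$} is a subgroup $X=E\gen u$ of a proper parabolic subgroup, where $u$ is
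regular unipotent and $E=K_1\cdots K_r$ is a central product of quasi-simple
groups, permuted transitively by $u$, with $O_p(K_i)=1$ and
$K_i/Z(K_i)\cong S$. We let $N$ be the order of the automorphism of $E$ induced
by $u$, and $e$ its order in $\Out(E)$.

There is a unique $p$-element $y\in E$ acting on $E$ like $u^e$. So
\begin{equation}   \label{eq:yz}
 u^e=yz,\qquad z\in Z(X)\text{ unipotent},\qquad N=e|y|.
\end{equation}
Since $z$ centralises $E$ it is not regular, and so $\vhi_\gamma(z)=0$ for all
$\gamma$ by \eqref{eq:comm}. Thus, if $e=1$, then $y$ is regular. In that case
we always replace $u$ by $y$, so that $u\in E=K_1$.

A configuration is \emph{minimal} if $G$ is simply connected and simply laced,
$X$ lies in a maximal parabolic subgroup $P=QL$, and its projection $\pi_i(X)$
to each simple factor $L_i$ of $L$ is $L_i$-irreducible. We then write $\al$
for the simple root outside $L$, $\pi:P\to L$ for the projection, and
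$M=Q/[Q,Q]$.

Every configuration gives a minimal one with the same $S$, $N$ and $e$. Indeed,
isogenies are harmless. The natural maps from $B_l,C_l,G_2$ to $\SL(V)$, with
$V$ irreducible, and from $F_4$ to $E_6$ preserve regular unipotent elements
\cite{SS97}, hence configurations by Borel--Tits. So let $G$ be simply
connected and simply laced, and let $J\subset\Delta$ be the type of a smallest
parabolic subgroup containing $X$. Then $J\ne\emptyset$. Choose $\al\notin J$
adjacent to $J$, and project $X$ to the simple factor containing $\al$ of the
Levi subgroup of type $J\cup\{\al\}$. The kernel meets $E$ inside $Z(E)$, as
$u$ is transitive on the components.

\begin{lem}   \label{lem:min}
 In a minimal configuration the following hold.
 \begin{enumerate}[\rm(a)]
  \item Each irreducible $X$-module on which $E$ acts non-trivially has
   dimension at least~$2e$.
  \item If $\dim[Q,Q]\le1$, then $H^1(E,M)\ne0$.
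  \item We have $e<N=|u|=|\pi_i(u)|$ for all $i$. In particular, if $G$ is
   exceptional and $p\le3$, then $(p,G,[L,L])$ is $(2,E_8,E_7)$, $(3,E_7,E_6)$
   or $(3,E_7,D_6)$.
 \end{enumerate}
\end{lem}

We often combine (b) with the K\"unneth formula: if $W$ is an irreducible
$E$-module with $H^1(E,W)\ne0$, then exactly one component acts non-trivially
on $W$, and it acts as a simple group.

\begin{proof}
(a) Let $W$ be an $E$-constituent, with $u$-orbit of length $t$. Take a
component acting non-trivially on $W$, with $u^t$-orbit of length $s$, and let
$e_1$ be the order of $u^{ts}$ in its outer automorphism group. Then $e$
divides $tse_1$. By Lemma~\ref{lem:out} the dimension is at least
$t(2e_1)^s\ge2e$.

By Borel--Tits, no non-trivial unipotent element of $L_i$ centralises
$\pi_i(X)$. Hence $z\in Q$ and $|\pi_i(u)|=N$, so $N\ge h(L_i)$.

Next we prove (b) assuming $N>\rnk(G)$; this will hold in general by~(c). If
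$H^1(E,M)=0$, then, as also $H^1(E,k)=0$, the group $E$ is conjugate to
$\pi(E)$. The latter is normal in the $L$-irreducible group $\pi(X)$, hence
$G$-completely reducible \cite[Thm.~3.10, Cor.~3.22]{BMR05}. This contradicts
Proposition~\ref{prop:cr}.

We now show $e<N$. If some $L_i$ is classical, its natural module has dimension
less than $2h(L_i)\le2N$, and (a) applies. Otherwise $(G,[L,L],\dim M)$ is
$(E_7,E_6,27)$ or $(E_8,E_7,56)$, and $N>\rnk(G)$. Suppose $e=N$. Then
$2e\le\dim M<3e$, so $p$ is odd. Take an $E$-composition factor $W$ of $M$ with
$H^1(E,W)\ne0$. In the notation of~(a) we have $s=1$ and $3\le\dim W<3e_1$.
Lemma~\ref{lem:out} forces $p=e_1=3$ and $\dim W\ge7$. But then $e=27$,
$t\ge9$ and $\dim M\ge63$, a contradiction.

Finally, suppose $|u|>N$. Then $e>1$, and $|u|=e|z|$ with $|z|>|y|>1$ by
\eqref{eq:yz}. Let $c$ be the coefficient of $\al$ in the highest root. The
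exponent of $Q$ is at most the least power of $p$ exceeding $c$, so $c\ge p$.
If $G=D_n$, then $p=2$ and $P$ stabilises a totally singular $m$-space with
$2\le m\le n-2$. So $|u|\le4e\le2m<h(G)$, which is absurd. Thus $G$ is
exceptional. By~(a), $L$ has no factor $A_1$ or $A_2$, so $(G,[L,L],c)$ is one
of
\begin{gather*}
 (E_6,A_5,2),\ (E_7,A_6,2),\ (E_7,D_6,2),\ (E_8,D_7,2),\\
 (E_8,A_7,3),\ (E_8,A_4A_3,5),\ (E_8,E_7,2).
\end{gather*}
In the last case $p=2$ and $N=32=|u|$. In the others (a) bounds $e|z|$ by
$8,16,27$ for $G=E_6,E_7,E_8$ respectively, again less than $h(G)$. The last
assertion of~(c) follows by comparing $h(G)$ with the $h(L_i)$.
\end{proof}

\section{Defining characteristic}   \label{sec:def}

In this section we consider a minimal configuration with $p>2$, $S\in\Lie(p)$
and $u\in E$.

If $p=3$, then $S$ is not of type $G_2$ or ${}^2G_2$. For otherwise
$h(G)\le N\le9$, while non-trivial $E$-modules have dimension at least~7. Then
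$G$ is $A_7$, $A_8$ or $D_5$, with $Q=M$ of dimension at most~8, and (H2)
contradicts Lemma~\ref{lem:min}(b).

Write $E$ as a central quotient of $\bH^\sigma$, where $\bH$ is a product of
isomorphic simply connected simple groups and $\sigma$ is the Frobenius map of
an $\FF_p$-structure, transitive on the factors. Choose a $\sigma$-stable Borel
subgroup $\bU\bT$, with $\bT$ also $\sigma$-stable, such that
$u\in\bU^\sigma$. Let $\beta_j$ be the simple roots, with root vectors $x_j$.
Uniqueness of $B$ shows that $\bU^\sigma\le U$ and that $\bT^\sigma$ maps
into~$B$.

The graded Lie ring of the height filtration of $\bU^\sigma$ is an $\FF_p$-form
of $\Lie(\bU)$. By our restrictions on $p$ it is generated in degree one, so
this filtration is the lower central series. Hence the inclusion
$\bU^\sigma\le U$ induces a $\bT^\sigma$-equivariant homomorphism of graded Lie
algebras
$$\psi:\Lie(\bU)\longrightarrow\Lie(U),\qquad
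  \psi(x_j)=\sum_{\gamma\in\Delta}c_{j\gamma}e_\gamma.$$
We say that $\gamma$ has \emph{colour} $j$ if $c_{j\gamma}\ne0$. As $u$ is
regular, each $\gamma\in\Delta$ has at least one colour. In the spirit of the
weight comparisons in \cite{CPS}, equivariance gives
\begin{equation}   \label{eq:wt}
 \gamma(s)=\beta_j(s)\quad\text{for all $s\in\bT^\sigma$, if $\gamma$ has
 colour $j$}.
\end{equation}
For $i\ne j$ put $r_{ij}=-\langle\beta_i,\beta_j^\vee\rangle$.

\begin{lem}   \label{lem:tree}
 Suppose that a connected subset $\Gamma\subseteq\Delta$ consists of a node
 $\delta$ having colour $i$ but not $j$, and $r_{ij}+1$ nodes of colour $j$.
 Then $p=3$ and $r_{ij}=2$.
\end{lem}

\begin{proof}
Put $a=r_{ij}+1$. In the Serre relation $(\ad\psi(x_j))^a\psi(x_i)=0$ consider
the coefficient at the root $\sum_{\gamma\in\Gamma}\gamma$. Its terms
correspond to the orderings of the tree $\Gamma$ that start at $\delta$ and
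have connected initial segments. Any two such orderings are related by
interchanges of consecutive non-adjacent nodes, so all terms are equal and
non-zero. Their number divides $a!$, by the hook formula for rooted trees. Thus
$p\le a\le4$, and $a=4$ only occurs in type $G_2$, where $p\ge5$.
\end{proof}

\begin{prop}   \label{prop:def}
 If all $L_i$ are classical, then $S=\PSL_2(p)$, or $p=3$ and $S=\PSp_4(3)$.
\end{prop}

\begin{proof}
The natural module of each $L_i$ is a direct sum of irreducible $E$-modules,
non-degenerate ones in type $D$. Extending these to $p$-restricted
$\bH$-modules, we extend $\pi|_E$ to a homomorphism $\theta:\bH\to L$, and we
may assume $\theta(\bT)\le T$. By \cite[Thm.~1.4]{TZ13} the image in $L_i$ is
$L_i$, a principal $A_1$, or one of
$$C_l<A_{2l-1},\quad B_l<A_{2l},\quad B_{l-1}<D_l,\quad G_2<A_6,\quad
  G_2<D_4.$$
No Frobenius twist occurs, as the highest weights are restricted. So each node
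$\delta\ne\al$ restricts to a simple root $\beta_i$, and $i$ is its only
colour. In each of these embeddings, for every $j\ne i$ the node $\delta$ lies
in a connected subset of $\Delta\setminus\{\al\}$ consisting of $\delta$ and
$r_{ij}$ nodes of colour~$j$.

Let $j$ be a colour of $\al$, and $\gamma$ any neighbour of $\al$. If $\gamma$
has colour $i\ne j$, take such a subset for $\delta=\gamma$. If $\gamma$ has
colour $j$ and $\beta_i$ is any neighbour of $\beta_j$, take a neighbour
$\delta\ne\al$ of $\gamma$ of colour $i$, and such a subset containing
$\gamma$. Adjoining $\al$, we get $p=3$ and $r_{ij}=2$ from
Lemma~\ref{lem:tree} in both cases. Consequently the colour of $\gamma$ belongs
to the same simple factor of $\bH$ as $j$. Moreover, either that factor has
type $A_1$, or $p=3$ and it has type $B_l$ or $C_l$. For $l\ge3$, in Bourbaki
numbering, $\gamma$ has colour $l-1$ or $l$ in type $B_l$, and colour $l$ in
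type $C_l$.

Suppose $l\ge3$. Then no neighbour of $\al$ has colour~1. The end nodes of a
factor of type $A$ have colour~1. So has the first node of a factor of type
$D$, except for the spin embedding $B_3<D_4$. By Lemma~\ref{lem:min}(c) only
the chains
$$B_3<A_6<D_7,\qquad B_3<D_4<D_5,\qquad B_5<D_6<E_7$$
remain. In the first, $N=9<|u|$. In the other two, $M$ is a spin module on
which a central element of $E$ acts as $-1$, so $H^1(E,M)=0$. All three
contradict Lemma~\ref{lem:min}.

Thus $S=\PSL_2(q)$, or $p=3$ and $S=\PSp_4(q)$. The weight
$\mu=-\al\circ\theta$ is dominant; put $m=\langle\mu,\beta_j^\vee\rangle$.
Applying \eqref{eq:wt} to the elements with component $\beta_j^\vee(t)$,
$t\in\FF_q^\times$, shows that $q-1$ divides $m+2$. Let $\lambda_\bH$ and
$\lambda_L$ be the sums of the positive coroots of $\bH$ and $L$. Then
$\theta\circ\lambda_\bH=\lambda_L$, so
$$\langle\mu,\lambda_\bH\rangle=-\langle\al,\lambda_L\rangle
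  =\operatorname{ht}(w_L\al)-1\le h(G)-2\le N-2,$$
where $w_L$ is the longest element of the Weyl group of $L$. For $\PSL_2(q)$
this reads $m\le p-2$, and for $\PSp_4(q)$ it gives $3m\le7$. In both cases
$q=p$.
\end{proof}

\section{The case of $\SL(V)$}   \label{sec:SL}

\begin{lem}   \label{lem:descent}
 Let $E\gen u$ be a configuration for $S$, $g\in\gen u$, and let $V_1<V$ be
 $E\gen g$-modules. Suppose that $V_1$ is a direct sum of modules of dimension
 $d_1$, and $V/V_1$ a direct sum of modules of dimension $d_2$ on each of which
 $E$ acts non-trivially. If $g$ has a Jordan block of size $d_1+d_2$ on $V$,
 then $S$ has a configuration in $\SL_{d_1+d_2}(k)$.
\end{lem}

\begin{proof}
The map $V/V_1\to V_1$ induced by $(g-1)^{d_1+d_2-1}$ has a non-zero component
between two summands. These form a reducible subquotient on which $g$ has a
single Jordan block. Now take a $g$-orbit of components acting non-trivially on
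it.
\end{proof}

We apply this to irreducible $X$-modules that are reducible for $E$. By
Clifford theory such a module is induced from $E\gen{u^p}$. Also, all Jordan
block sizes of $u$ on it are divisible by the number of $E$-constituents.

\begin{thm}   \label{thm:SL}
 If $S$ has a configuration in $\SL(V)$, then $S\in\cL_p$.
\end{thm}

\begin{proof}
Suppose $S\notin\cL_p$ and take $\dim V$ least possible. Then the configuration
is minimal, with composition factors $V_1<V$ and $V_2=V/V_1$, and $\dim V\le N$.
The largest Jordan block of $u^p$ has size $\lceil\dim V/p\rceil$. So if each
$V_i$ is trivial or reducible for $E$, Lemma~\ref{lem:descent}, applied to $V$
or its dual, gives a smaller configuration. After dualising we may therefore
assume that $V_2$ is irreducible for $E$, of dimension $d>1$.

Suppose $\dim V_1>1$. As $u$ has order $N$ on both $V_i$, both have dimension
greater than $N/p$. So $p>2$, and both dimensions are at most $N-2$. By
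Lemma~\ref{lem:tens} we have $r=1$, and Proposition~\ref{prop:small}(a) gives
$e=1$. That result then also applies to $V_1$. Its four exceptions have $2d>N$
and so cannot occur. Hence $S\in\Lie(p)$, contrary to
Proposition~\ref{prop:def}.

So $\dim V_1=1$, $d<N$ and $H^1(E,V_2^*)\ne0$. For $p>2$,
Propositions~\ref{prop:small}(b) and~\ref{prop:def} give a contradiction. For
$p=2$, Proposition~\ref{prop:small}(c) shows that $X$ preserves a symplectic
form but no quadratic form on $V_2$, and that $H^1(X,V_2^*)$, which embeds in
$H^1(E,V_2^*)$, has dimension at most~1. So $V$ is the restriction of the
$(d+1)$-dimensional orthogonal module of $\Sp(V_2)$. On that module all Jordan
blocks have size at most~$d$, a contradiction.
\end{proof}

\section{The case of $\SO(V)$}   \label{sec:SO}

Here $G=D_n$ with $n\ge4$. On the natural module $V$ the Jordan blocks of $u$
have sizes $2n-1,1$ for $p>2$, and $2n-2,2$ for $p=2$.

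\begin{thm}   \label{thm:SO}
 If $S$ has a minimal configuration in $D_n$, then $S\in\cL_p$.
\end{thm}

\begin{proof}
Suppose $S\notin\cL_p$. By Theorem~\ref{thm:SL}, $S$ has no configuration in
type $A$. For $p>2$ it suffices, by Proposition~\ref{prop:def}, to show that
$S\in\Lie(p)$ and $e=1$. Let $P$ stabilise the totally singular $m$-space $W$,
where $m\le n-2$ or $m=n$. Put $V_0=W^\perp/W$, of dimension $2l$, and $t=u-1$.
\par\smallskip\noindent
{\bf Case 1:} $p>2$ and $m=n$. If $W$ is reducible for $E$, then $u^p$ has a
block of size $2n/p$, and Lemma~\ref{lem:descent} gives a configuration in type
$A$. So $W$ is irreducible for $E$, with $4\le n\le(N+1)/2$. We conclude by
Lemma~\ref{lem:tens} and Proposition~\ref{prop:small}(a), none of whose
exceptions satisfies these inequalities.
\par\smallskip\noindent
{\bf Case 2:} $p>2$ and $m\le n-2$. Here $V_0$ is a direct sum of irreducible
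$X$-modules. If it is reducible, the summands have dimensions $2l-1$ and~$1$.
Their preimages $V',V''$ in $W^\perp$ have dimensions $2n-m-1$ and $m+1$. Since
$t^mV\le W^\perp$, the map $t^{2n-m-2}$ is non-zero on $W^\perp=V'+V''$. It
vanishes on $V''$, so $u$ has a single block on the reducible module $V'$, a
contradiction.

So $V_0$ is irreducible, even for $E$, as $u$ has a block of size~1 on it. For
$m=1$ we have $H^1(E,V_0)\ne0$ and Proposition~\ref{prop:small}(b) applies. For
$m\ge2$ we have $2l\le N-2$. Then Lemma~\ref{lem:tens} and
Proposition~\ref{prop:small}(a) apply, the exceptions there having odd
dimension.
\par\smallskip\noindent
{\bf Case 3:} $p=2$ and $m\ge2$. As $u$ has order $N$ on $W$, we have
$m>N/2\ge n-1$. So $m=n=N/2+1\ge5$ is odd, $W$ is irreducible for $E$, and
$r=1$. Since $H^1(E,\Lambda^2W)\ne0$, the centre of $E$ acts trivially. By
Proposition~\ref{prop:small}(c), $E$ acts as $\SL_n(q)$ or $\SU_n(q)$, and
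$u\in E$.

The involution $v=u^{n-1}$ is a transvection on $W$, so it centralises a
subgroup $\SL_{n-2}(q)$ or $\SU_{n-2}(q)$. As $n-2$ is odd, this subgroup
contains a semisimple element $s$ such that $\zeta\zeta'\ne1$ for all
eigenvalues $\zeta,\zeta'$ on its natural module. (Take $s$ of order a
primitive prime divisor, or central in the case of $\SU_3(2)$.) Then $[V,s]$ is
the direct sum of $[W,s]$ and its dual, both sums of eigenspaces of $s$. So $v$
is trivial on $[V,s]$, which has codimension~4. Hence $v-1$ has rank at most~2,
whereas its rank is $n-1$.
\par\smallskip\noindent
{\bf Case 4:} $p=2$ and $m=1$. Now $6\le2l\le N$ and $H^1(E,V_0)\ne0$. The
image $Z$ of $t^{2l-2}=(u^2-1)^{l-1}$ is a 2-space inside the $B$-stable
totally singular 3-space, and the kernel is $Z^\perp$. So $u^2$ has a block of
size $l$ on every $u$-invariant subspace not contained in $Z^\perp$. Since $X$
stabilises no non-zero totally singular subspace of $V_0$, either it fixes a
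non-singular point of $V_0$ or it is irreducible on $V_0$. (A non-degenerate
summand of dimension~2 contains such a point.)
\par\noindent
{\bf Case 4a:} $X$ fixes a non-singular point $Y/W$. Then $u$ has a single
block on $V'=Y^\perp/Y$ by \cite[Lemma~2.10]{MT}, so $V'$ is irreducible for
$X$. As $Y\ne Z$, the element $u^2$ has a block of size $l$ on $Y^\perp$. Also
$E\gen{u^2}$ is trivial on $Y$. By Lemma~\ref{lem:descent}, $V'$ must be
irreducible for $E$. It is the only non-trivial composition factor of $V_0$, so
$H^1(E,V')\ne0$. By Proposition~\ref{prop:small}(c) this space has dimension~1
and $E$ preserves no quadratic form on $V'$. Hence $Y^\perp/W$ and its dual
$W^\perp/Y$ are non-split for $E$. The long exact sequence gives
$H^1(E,W^\perp/Y)=0$ and then $H^1(E,V_0)=0$, a contradiction.
\par\noindent
{\bf Case 4b:} $X$ is irreducible on $V_0$. By Proposition~\ref{prop:small}(c),
$E$ is not. The block sizes of $u$ force $V_0=V_1\oplus V_2$ for $E$, with $l$
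even and $u^2$ having blocks of sizes $l-1,1$ on each $V_i$. So $u^2$ preserves
no symplectic form on $V_i$. Proposition~\ref{prop:small}(c) for $g=u^2$ now
shows that $l=4$ and that $E\gen{u^2}$ acts on $V_i$ as $\SU_4(2)$. Then $u^2$
centralises an element $s\in E$ of order~3 with $\dim[V_i,s]=3$. This splits
the preimage of $V_i$ in $W^\perp$ into $u^2$-invariant summands of dimensions
$3$ and~$2$. So $u^2$ has no block of size~4 on $W^\perp$, although
$W^\perp\not\le Z^\perp$.
\end{proof}

\section{Exceptional types}   \label{sec:exc}

We use the list of Liebeck and Seitz \cite{LS99} of the simple groups not of
Lie type in characteristic $p$ that have a cover in an exceptional algebraic
group. The statement below is formulated so as to serve for both main theorems.

\begin{thm}   \label{thm:exc}
 Let $\tilde G$ be of type $E_6$, $E_7$ or $E_8$, and let $G$ be $\tilde G$ or
 a simple factor of one of its Levi subgroups. In any minimal configuration in
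 $G$ with $N\ge h(\tilde G)$ we have $S=\PSL_2(p)$ and $e=1$.
\end{thm}

\begin{proof}
We start with a remark on the cases $(G,[L,L])=(E_7,E_6)$, $(E_8,E_7)$ and
$(E_8,E_6A_1)$. The characters $2\varpi_7$, $\varpi_8$, $\varpi_7$ of $P$ are
sums of $a=27,29,57$ simple roots respectively, and are trivial on the perfect
group $E$. Hence
\begin{equation}   \label{eq:ht}
 \zeta^a=1\quad\text{if $s\in E\cap B$ satisfies $\gamma(s)=\zeta$ for all
 $\gamma\in\Delta$}.
\end{equation}
Suppose that here $S=\PSL_2(q)\in\Lie(p)$ and $e=1$, so that $p=N\ge19$. By
\eqref{eq:comm} the $\vhi_\gamma$ are proportional on the abelian group
$E\cap U$. So all simple roots agree on $E\cap B$, and every square in
$\FF_q^\times$ occurs as $\zeta$. Thus $q-1\le2a<p^2-1$, and $q=p$ as required.
\par\smallskip\noindent
{\bf Case 1:} Some $L_i$ is classical. Then $h(L_i)\le8,10,12$ for
$\tilde G=E_6,E_7,E_8$ respectively. As $N\ge h(\tilde G)$, either $p\ge5$, or
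$p=3$ and $L_i=D_6$. The natural module of $L_i$ has a non-trivial
$X$-composition factor of dimension $d\le N-3$, on which $u$ has either a block
of size~1 or a single block. In the latter case $d\le8$ or $d\in\{9,11,13\}$,
with $d=11$ if $p=3$, so $d$ is not a proper multiple of $p$. Hence this factor
is irreducible for $E$, and $r=1$ by Lemma~\ref{lem:tens}.

Note that $N\ge13$. A group in $\cL_p$ other than $\PSL_2(p)$ with an
automorphism of order $N$ has minimal degree at least $N-2$. So by
Proposition~\ref{prop:small}(a) we have $S\in\Lie(p)$ and $e=1$. If all $L_i$
are classical, Proposition~\ref{prop:def} gives $S=\PSL_2(p)$. Otherwise
$[L,L]=E_6A_1$, so $S=\PSL_2(q)$ and the initial remark applies.
\par\smallskip
From now on $(G,[L,L],\dim M)$ is $(E_7,E_6,27)$ or $(E_8,E_7,56)$. We identify
$X$ with $\pi(X)$, as we may since $|u|=N$. Let $W$ be an $E$-composition
factor of $M$ with $H^1(E,W)\ne0$. By Lemma~\ref{lem:min}(c) we have $p\ne2$ if
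$G=E_7$, and $p\ne3,5$ if $G=E_8$.
\par\smallskip\noindent
{\bf Case 2:} $p\le3$. Here $N=27$ or $32$, and $v=u^{N/p}$ lies in $E$ as
$e<N$. In $L$ the element $v$ only involves roots of height at least $N/p$.
These are the three highest roots of $E_6$, respectively the two highest roots
of $E_7$, so $v$ is a root element of $L$. Two root elements generate a
unipotent group or lie in a common root $\SL_2$.

By Baer--Suzuki there is $x\in K_1$ such that $\gen{v,v^x}$ is not unipotent.
This group lies in a root $\SL_2$, say $Y$. Its derived subgroup lies in $K_1$
and contains a semisimple element $s\notin Z(Y)$. The derived subgroup of
$C_{[L,L]}(s)$ centralises $Y$. So a second component would centralise $v$, and
then all would, by transitivity. Hence $r=1$. No group listed in \cite{LS99}
for $[L,L]$ has an automorphism of order $N$, so $S\in\Lie(p)$.

Let $p=3$, so $S\notin\cL_3$. If the $u$-orbit of $W$ has length $t$, then
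$u^t$ has order $27/t\ge\dim W$ on $W$. By Proposition~\ref{prop:small}(b),
$S=F_4(q)$ and $t=e=1$. In the notation of Section~\ref{sec:def}, all $\beta_j$
take the value $-1$ on some element of $\bT^\sigma$. Now \eqref{eq:wt} and
\eqref{eq:ht} give $(-1)^{27}=1$, which is false.

Let $p=2$ and let $S$ be defined over $\FF_q$. As $N=32$, it is not a Suzuki or
Ree group. The root elements of $L$ in $E$ are root involutions in the sense of
Timmesfeld, so by his classification \cite{Ti75}, $v$ is a root element of $E$.
An element $s$ of order $q+1$ in the corresponding $\SL_2(q)$ is a product of
two conjugates of $v$. So it lies in a root $\SL_2$ of $L$ and has eigenvalues
$1,\zeta^{\pm1}$ on $M$. If $u$ involves the automorphism $x\mapsto x^{2^i}$ of
$\FF_q$, then $s$ is conjugate in $X$ to $s^{2^i}$. Thus
$2^i\equiv\pm1\pmod{q+1}$, and that automorphism is trivial. So $u$ is induced
by an algebraic automorphism of order~32, and the untwisted type of $S$ is
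$E_l$, $A_l$ with $l\ge8$, or $C_l$, $D_l$ with $l\ge9$. As $\dim W\le56$,
\cite{Lue} and (H2) leave only $\Sp_{2l}(q)$ with $l\ge9$. This contains
$\Alt_{20}$, contrary to \cite{LS99}.
\par\smallskip\noindent
{\bf Case 3:} $p\ge5$ and $e>1$. A non-trivial $u$-stable irreducible
$E$-module has dimension at least $2^p-1>\dim M$. This is Lemma~\ref{lem:out}
if $r=1$, and otherwise the module has $r\ge p$ tensor factors. So the
non-trivial $E$-composition factors of $M$ lie in $u$-orbits of length at least
$p$. By (H1), $p(p-2)\le\dim M$, whence $(G,p)$ is $(E_7,5)$ or $(E_8,7)$. All
these orbits have length $p$, and the dimensions of orbit representatives add
up to at most $b=5$, respectively $b=8$.

Suppose $r>1$. Representatives other than $W$ have dimension at most~3, so only
one component acts non-trivially on each composition factor. Hence
$\dim[M,s]\le b$ for a non-central semisimple element $s\in K_1$. But some root
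$\beta$ of $L$ is non-trivial on $s$, and $M$ has $6$, respectively $12$,
disjoint pairs of weights differing by $\beta$. So $\dim[M,s]>b$, a
contradiction.

Thus $r=1$. As $\dim W\le8$ and $p$ divides $|\Out(S)|$, the degree bounds show
that $S\in\Lie(p)$, and $X$ induces a field automorphism of order $p$. By (H3),
$S\ne\PSL_2(q)$. So $E$ has a subgroup of type $A_2(q)$, ${}^2A_2(q)$ or
$C_2(q)$ stable under this automorphism. On a Coxeter torus of that subgroup
$X$ induces an automorphism of order $3p$ or $4p$. It must be induced by the
Weyl group of $L$. But $W(E_6)$ has no elements of order $15$ or $20$, and
$W(E_7)$ has none of order $21$ or $28$.
\par\smallskip\noindent
{\bf Case 4:} $p\ge5$ and $e=1$. Here $S$ has elements of $p$-power order
$N\ge19$, respectively $N\ge31$, so $S\in\Lie(p)$ by \cite{LS99}. By the
initial remark we may assume $S\ne\PSL_2(q)$. Apply \eqref{eq:wt} and
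\eqref{eq:ht} to $\lambda_\bH(t)$ for $t\in\FF_p^\times$, where $\lambda_\bH$
is the sum of the positive coroots. This shows that $p-1$ divides $2a$. For
$G=E_8$ we get $p=59$, contrary to (H1). So $G=E_7$ and $p\in\{7,19\}$.

If the simple factors of $\bH$ have Coxeter number at least~8, then by
\cite{Lue} all non-trivial irreducible modules of dimension at most~27 are
covered by (H2), a contradiction. So this Coxeter number is at most~7, and
$N=p=19$. By \cite{Lue}, all weights $\mu$ of irreducible modules of dimension
at most~27 now satisfy $\langle\mu,\lambda_\bH\rangle\le12$. As $u$ lies in a
unique Sylow $p$-subgroup of $E$, it is regular in $\bH$. So it lies in the
image $A\le E$ of a principal $\SL_2(p)$ \cite{Te95}. The $A$-composition
factors of $M=Q$ have dimension at most $13<p-2$, so $H^1(A,Q)=0$. Thus $A$,
and with it $u$, lies in a proper Levi subgroup of $G$, which is impossible.
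\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $X$ lies in a proper parabolic subgroup, and let $u\in X$ be
regular unipotent. The $\gen u$-conjugates of $K$ generate a central product
$E$. If $\dim K>0$, then $E\gen u$ contradicts \cite[Thm.~1]{MT}. Otherwise
$E\gen u$ is a configuration for $K/Z(K)$, and we pass to a minimal one. There
$N\ge h(G)$ by Lemma~\ref{lem:min}(c). So Theorems~\ref{thm:SL}, \ref{thm:SO}
and~\ref{thm:exc} give $K/Z(K)\in\cL_p$, a contradiction.
\end{proof}

\section{Overgroups without normal unipotent subgroups}   \label{sec:Op}

\begin{proof}[Proof of Theorem~\ref{thm:Op}]
Let $u\in X$ be regular unipotent. As $O_p(X)=1$, the group $X$ is reductive
and $O_p(K)=1$ for all components $K$. By Theorem~\ref{thm:main}, $X^\circ$ is
a torus and $K/Z(K)\in\cL_p$ for all $K$.

Let $F$ be the preimage in $X$ of $O_{p'}(X/X^\circ)$. It is linearly
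reductive, hence $G$-completely reducible. By Proposition~\ref{prop:cr} the
element $v=u^{|u|/p}$ lies in $C=C_X(F)$. As $C^\circ$ is a central torus of
$C$, each of its cosets contains at most one unipotent element. So the
unipotent elements of $C$ generate a finite normal subgroup $D$ of $X$, by
Dietzmann's lemma. The Fitting subgroup of $D$ is a $p'$-group, so it lies in
$F$ and is central in $D$. The generalised Fitting subgroup of $D$ contains its
centraliser, so some component $K$ of $D$ is not centralised by $v$. This
proves~(a). Moreover, the $\gen u$-conjugates of $K$ yield a configuration with
$N=|u|$.

Now let $G$ be exceptional. We claim that $K/Z(K)=\PSL_2(p)$ and $e=1$. For
$G\ne G_2$ this follows from Theorem~\ref{thm:exc}, after embedding $F_4$ into
$E_6$ and passing to a minimal configuration. For $G=G_2$ the configuration
projects to $\PGL_2(k)$. So $|u|=N=p\ge7$, $r=1$, and the claim follows
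from~(a). By the remark following \eqref{eq:yz}, $K$ contains a regular
unipotent element, and so $Z(K)\le Z(G)$. By \cite[Thms.~1 and~2]{BT}, a
subgroup $\PSL_2(p)$ of the adjoint group containing such an element lies in a
proper parabolic subgroup only for $(E_6,13)$ and $(E_7,19)$.
\end{proof}

\begin{exmp}   \label{exmp:list}
Every $S\in\cL_p$ is the socle of a reducible almost simple subgroup of some
$\SL(V)$ containing a regular unipotent element.
\par
(a) The groups $\Alt_n$, $\PSL_n(q)$, $M_{11}$ and $M_{23}$ in $\cL_p$ act
naturally on $p^a$ points and are normalised by a $p^a$-cycle $u$ (a Singer
cycle for $\PSL_n(q)$). Take $S\gen u$ acting on the permutation module.
\par
(b) For $\PSL_2(p)$ take the projective cover of the trivial module, which has
dimension~$p$. This is the example mentioned in \cite{BT,MT}.
\par
(c) Let $p=3$ and let $\Lambda$ be the root lattice of type $E_6$. The derived
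subgroup $\PSp_4(3)$ of the Weyl group is reducible on $\Lambda/3\Lambda$, as
$\Lambda$ has discriminant~3. An element of order~9 has the ninth cyclotomic
polynomial as its characteristic polynomial. So $\Lambda$ is free of rank one
over $\mathbb Z[\zeta_9]$, and $\Lambda/3\Lambda\cong\FF_3[x]/(x-1)^6$ is a
single Jordan block.
\end{exmp}

\begin{exmp}   \label{exmp:centre}
Let $p=2$, and let $X$ be the double cover of $\mathfrak S_5$ in which
transpositions lift to involutions. The block containing the 4-dimensional
deleted permutation module has a Klein four defect group $D$ and one simple
module. So it is nilpotent, and is a $4\times4$ matrix algebra over $kD$. It
therefore has a reducible 8-dimensional module $V$ on which the central
involution $z$ acts freely. A lift $u$ of a 4-cycle satisfies $u^4=z$, so it
has a single Jordan block on $V$. Here $X$ has the component $\SL_2(5)$, and
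$\Alt_5\notin\cL_2$. Thus the condition $O_p(K)=1$ is needed in
Theorem~\ref{thm:main}.
\end{exmp}

\end{document}
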